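\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}

\title{Pfaffian Subschemes of Quasi-Projective Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walter determined which codimension $3$ subschemes of projective space are Pfaffian. We determine them in any quasi-projective scheme over a Noetherian ring, with no hypothesis on the prime $2$. The obstruction is a Witt class. On smooth projective cellular varieties over an algebraically closed field of any characteristic, it reduces to the parity of certain Euler characteristics.

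Two of the results strengthen Walter's theorem on $\PP^N$ itself. The rank of the bundle can be bounded, by $N+1$ for local complete intersections. For smooth subvarieties of $\PP^N_{\mathbb C}$, the parity hypothesis is superfluous for all $N$ outside a set of density zero.
\end{abstract}

\maketitle

Let $Y$ be a connected Noetherian scheme with an ample family of line bundles, for instance one which is quasi-projective over a Noetherian ring. Given a line bundle $L$, write $E^\dagger=E^\vee\otimes L$. Suppose $E$ is a vector bundle of rank $2p+1$, and $f:E^\dagger\to E$ is an alternating map whose Pfaffians of order $2p$ cut out a subscheme $X$ of grade $3$. After a suitable twist of $E$ and $L$, the theory of Buchsbaum and Eisenbud \cite{BE} provides a \emph{Pfaffian resolution}
\begin{equation}\label{resol}
0\to L\xrightarrow{g^\dagger}E^\dagger\xrightarrow{f}E\xrightarrow{g}\OO_Y\to\OO_X\to0,
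\end{equation}
where $g$ is locally the vector of Pfaffians up to a unit.

The Yoneda class of \eqref{resol} is an orientation in the following sense. An \emph{$L$-oriented subscheme} $(X,\eta)$ is a closed subscheme with $\OO_X$ perfect, together with a class $\eta\in\Ext^3(\OO_X,L)$ inducing an isomorphism $\OO_X\cong\mathbf R\mathcal Hom(\OO_X,L[3])$. If $Y$ is a smooth variety, this means that $X$ is Gorenstein of pure codimension $3$ and that $\eta$ identifies $\omega_X$ with $(\omega_Y\otimes L^{-1})|_X$. We call $(X,\eta)$ \emph{Pfaffian} if $\eta$ is the class of a Pfaffian resolution. Following \cite{EPW1}, we call it \emph{strongly subcanonical} if $\eta$ maps to zero in $H^3(Y,L)$.

Okonek \cite{O} asked whether subcanonical subvarieties of codimension $3$ are Pfaffian. Walter \cite{W} treated $Y=\PP^{n+3}$ with $n>0$. Over an algebraically closed field, he showed that a subscheme with $\omega_X\cong\OO_X(l)$ is Pfaffian unless $n$ and $l$ are even and $\chi(\OO_X(l/2))$ is odd, in which case it is not. Eisenbud, Popescu and Walter described strongly subcanonical subschemes as Lagrangian degeneracy loci \cite{EPW1}, and found non-Pfaffian examples, among them a smooth fourfold in $\PP^7_{\mathbb C}$ \cite{EPW2}.

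An orientation is a nondegenerate form on $\OO_X$, so it has a class $w(X,\eta)$ in a Witt group $W^3(Y,L)$, defined in Section \ref{sec:witt}. This is Balmer's group \cite{Ba} when $2$ is invertible. In general it is a genuine symmetric $L$-group in the sense of \cite{C1,CHN}.

\begin{theorem}\label{main}
Let $(X,\eta)$ be an $L$-oriented subscheme of $Y$.

\textup{(a)} It is Pfaffian if and only if it is strongly subcanonical and $w(X,\eta)=0$.

\textup{(b)} Suppose that it is Pfaffian and that $Y$ is quasi-projective over an infinite field. Let $\mu(y)$ be the minimal number of generators of $\mathcal I_{X,y}$. Then $E$ may be chosen of rank at most
\[
\delta(X)=\max_{y\in Y}\bigl(\mu(y)+\dim\overline{\{y\}}\bigr).
\]
If $X$ is a local complete intersection, then $\delta(X)=\dim Y+1$.
\end{theorem}

Walter's theorem contains no bound on the rank. By (b), rank at most $5$ suffices for all smooth subcanonical curves in $\PP^4_{\mathbb C}$ and surfaces in $\PP^5_{\mathbb C}$. The bound $\delta(X)$, rounded down to an odd number, is attained on $\PP^d$ for every odd $d\ge5$ (Example \ref{sharp}).

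The introduction of \cite{EPW1} announces that the Pfaffian question can be answered in Balmer's groups. It refers to a manuscript of Walter which we have not seen and which does not seem to have appeared. The idea of (a) for $2$ invertible is therefore his.

For many varieties the criterion is numerical. A variety is \emph{cellular} if it has a filtration by closed subsets whose successive differences are affine spaces. Grassmannians, smooth quadrics, all other flag varieties $G/P$, and smooth projective toric varieties are examples.

\begin{theorem}\label{cell}
Let $Y$ be a smooth projective cellular variety of dimension $n+3$ over an algebraically closed field of any characteristic. Let $(X,\eta)$ be $L$-oriented and strongly subcanonical, and put $M=\omega_Y\otimes L^{-1}$. The following are equivalent.

\textup{(i)} $(X,\eta)$ is Pfaffian.

\textup{(ii)} $[\OO_X]=a-a^\dagger$ for some $a\in K_0(Y)$.

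\textup{(iii)} $\chi(G|_X)$ is even for every $G\in K_0(Y)$ with $G^\vee\otimes M=(-1)^nG$.
\end{theorem}

On $\PP^{n+3}$ the only class which matters in (iii) is $\OO(l/2)$, and one recovers Walter's condition. In general, no part of the Witt group can be discarded:

\begin{theorem}\label{real}
Let $Y$ be smooth and quasi-projective over an infinite field, and let $w\in W^3(Y,L)$. There are a line bundle $M$ and a strongly subcanonical $L\otimes M^{-2}$-oriented subscheme $(X,\eta)$ such that $M\otimes\OO_X$ has class $w$. Moreover, $X$ is smooth outside a closed set of codimension at least $10$ in $Y$.
\end{theorem}

So if $\dim Y\le9$, all smooth strongly subcanonical oriented subschemes of $Y$ are Pfaffian if and only if $W^3(Y,L)=0$ for all $L$.

Finally, let $X\subset\PP^N_{\mathbb C}$ be smooth of codimension $3$ with $N\ge8$. Then $X$ is subcanonical, and Walter's theorem shows that it is Pfaffian if $N\not\equiv3\pmod4$. We remove the parity hypothesis in almost all remaining dimensions.

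\begin{theorem}\label{smooth}
If the binary expansion of $N+1$ contains at least six ones, then every smooth subvariety of codimension $3$ in $\PP^N_{\mathbb C}$ is Pfaffian.
\end{theorem}

This leaves $O((\log B)^5)$ values $N\le B$ undecided. Hartshorne's conjecture on complete intersections implies that there is no exception with $N\geq 8$. We have not proved this; the first undecided case is $N=11$.

\subsection*{Outline of the Paper}

The first section recalls algebraic surgery and adapts it to non-affine schemes. Surgery takes over the role which the Horrocks correspondence plays in \cite{W}, that of cutting $\OO_X$ in half. The second and third sections prove the two parts of Theorem \ref{main}. The fourth section compares two kinds of Witt groups on regular schemes where $2$ is not invertible. This is used in the fifth section to prove Theorem \ref{cell}. The last two sections prove Theorems \ref{real} and \ref{smooth}.

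\section{The Witt Group and Surgery}\label{sec:witt}

In this section we define $W^3(Y,L)$ and show how to shorten complexes with forms, and their Lagrangians (Lemma \ref{short}).

\subsection{Conventions}

We work in the stable $\infty$-category of perfect complexes on $Y$. Degrees are homological, so a shifted bundle $F[i]$ lies in degree $i$. We write $P/T$ for the cone of $T\to P$, and put $D_jP=P^\dagger[j]$. The notation $P\ge i$ means that $H_m(P)=0$ for $m<i$. If $P\ge i$ and $P^\dagger\ge-j$, then $P$ is represented by a complex of vector bundles in degrees $i,\dots,j$.

Let $S_2$ be the derived symmetric square; see \cite[I.4]{I} for $P\ge0$, and \cite[\S4.2]{C1} for the extension of quadratic functors to perfect complexes. It commutes with restriction to open sets. If $P\ge0$, then $S_2P\ge0$, and $H_0(S_2P)$ is the ordinary symmetric square of $H_0(P)$. For a line bundle $A$ and a map of bundles $\partial:H\to G$ one has
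\begin{gather}
S_2(P\oplus P')=S_2P\oplus(P\otimes P')\oplus S_2P',\qquad S_2(P\otimes A)=S_2P\otimes A^2,\label{sum}\\
S_2\bigl([H\to G][1]\bigr)=[\Gamma^2H\to H\otimes G\to\Lambda^2G][2].\label{dec}
\end{gather}
Here the last term in a bracket lies in degree $0$, and the maps are $h^{(2)}\mapsto h\otimes\partial h$ and $h\otimes x\mapsto\partial h\wedge x$. There is also a triangle $S_2(P[-1])[1]\to S_2P\to P\otimes P$. It shows by induction that for a bundle $F$ and $i\le0$, the complex $S_2(F[i])$ is represented by bundles in degrees $\le0$.

A \emph{form of degree $j$} on $P$ is a morphism $q:S_2P\to L[j]$. It is \emph{nondegenerate} if its adjoint $P\to D_jP$ is an isomorphism. A map $T\to P$ is \emph{isotropic} if it comes with a nullhomotopy of $q|_T$. For nondegenerate $q$, an isotropic map $Q\to P$ is a \emph{Lagrangian} if the resulting sequence $Q\to P\to D_jQ$ is a triangle. The group $W^j(Y,L)$ consists of the nondegenerate forms of degree $j$ modulo those with a Lagrangian.

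\subsection{Surgery}

We use three standard facts. They go back to Ranicki \cite{R} and hold in every Poincar\'e $\infty$-category; see \cite[\S\S2.3, 2.4]{C1} and \cite[\S1.1]{C3}. Let $(P,q)$ be nondegenerate of degree $3$.

\begin{itemize}
\item[(A)] The class of $(P,q)$ vanishes if and only if $(P,q)$ has a Lagrangian.

\item[(B)] Let $T\to P$ be isotropic, and put $T^\perp=\fib(P\to D_3T)$. Then
\[
P_T=T^\perp/T=\fib(P/T\to D_3T)
\]
carries a nondegenerate form with the same class as $q$, and the two forms agree on $T^\perp$. A Lagrangian $Q$ of $P_T$ gives a Lagrangian $T^\perp\times_{P_T}Q$ of $P$.

\item[(C)] If $Q\to P$ is a Lagrangian, its fiber $C$ carries a form $\kappa$ of degree $2$, such that $Q=D_2C$ and $C\to Q$ is the adjoint of $\kappa$ up to sign. Every form $(C,\kappa)$ of degree $2$ arises in this way. If $T\to C$ is isotropic for $\kappa$, then $P$ has a Lagrangian $Q'$ with fiber $C'$, where
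\[
Q'=\fib(Q\to D_2T)/T,\qquad C'=\fib(C/T\to D_2T).
\]
\end{itemize}

Over a ring, the maps along which one wants to do surgery are automatically isotropic. Over a scheme there are cohomological obstructions, which the next lemma removes.

\begin{lemma}\label{efface}
Let $F$ be a vector bundle and $q$ a form of degree $j$ on $F[i]$. Suppose $i\le0<j$ or $(i,j)=(1,3)$. Let $s_a$ be finitely many sections of line bundles $A_a$ whose nonvanishing loci are affine and cover $Y$. For $m\gg0$, the pullback of $q$ along the surjection $(s_a^m):\bigoplus_aF\otimes A_a^{-m}\to F$ is zero.
\end{lemma}

\begin{proof}
The complex $S_2(F[i])$ is represented by bundles in degrees $<j$. So the class $q\in\Ext^j(S_2(F[i]),L)$ vanishes on affine open sets. Hence $s_a^mq=0$ for all $a$ and $m\gg0$. By \eqref{sum}, the components of the pullback are the classes $s_a^{2m}q$ and the images of the classes $s_a^ms_b^mq$ on the tensor square. All are zero.
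\end{proof}

\begin{lemma}\label{short}
\textup{(a)} Every class in $W^3(Y,L)$ is represented by some $P\ge1$.

\textup{(b)} If $P\ge1$ has class zero, it has a Lagrangian $E[1]$ with $E$ a vector bundle.
\end{lemma}

\begin{proof}
(a) Suppose $P\ge i$ with $i\le0$. The lowest term of a complex of bundles representing $P$ gives a map $T=F[i]\to P$ which is surjective on $H_i$. By Lemma \ref{efface} we may assume that it is isotropic. Now $P/T\ge i+1$ and $D_3T[-1]\ge2$, so $P_T\ge i+1$. We conclude by (B) and induction.

(b) Choose a Lagrangian $Q$ with fiber $C$. If $C\ge i$ with $i\le0$, we find in the same way an isotropic $T=F[i]\to C$ which is surjective on $H_i$. Since $D_2T[-1]\ge1$, the new fiber in (C) satisfies $C'\ge i+1$. So we may assume $C\ge1$. The triangle $C\to Q\to P$ gives $Q\ge1$, while $Q^\dagger=C[-2]\ge-1$. Hence $Q$ is a vector bundle placed in degree $1$.
\end{proof}

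\section{The Pfaffian Criterion}

In this section we identify Pfaffian resolutions with Lagrangians of a particular shape, and deduce Theorem \ref{main}(a).

Let $(X,\eta)$ be oriented. Then $X$ has grade $3$, so $\Ext^i(\mathcal F,L)=0$ for $i<3$ and all coherent $\mathcal F$ supported on $X$. The complex $S_2\OO_X\ge0$ is supported on $X$ and has $H_0=\OO_X$. Therefore
\[
\Ext^3(S_2\OO_X,L)=\Ext^3(\OO_X,L).
\]
Thus orientations of $X$ are the same as nondegenerate forms of degree $3$ on $\OO_X$, and this defines $w(X,\eta)$. The restriction of the form along $\OO_Y\to\OO_X$ is the image of $\eta$ in $H^3(Y,L)$. So $(X,\eta)$ is strongly subcanonical exactly when this map can be made isotropic.

\begin{lemma}\label{pf}
If $X$ has grade $3$, any exact sequence of the shape \eqref{resol} with $E$ a vector bundle and $f$ alternating is a Pfaffian resolution.
\end{lemma}

\begin{proof}
On $Y-X$ the map $f$ has corank $1$, so $E$ has odd rank $2p+1$. The Pfaffians define a map $g':E\to\det E\otimes L^{-p}$ with $g'f=0$, which is surjective on $Y-X$. There $g'=ug$ for a trivialization $u$ of $\det E\otimes L^{-p}$. Since $X$ has grade at least $2$, both $u$ and $u^{-1}$ extend to $Y$, and $g'=ug$ everywhere.
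\end{proof}

\begin{proposition}\label{shape}
$(X,\eta)$ is Pfaffian if and only if it has a Lagrangian
\[
Q=[E\xrightarrow{g}\OO_Y]\to\OO_X,
\]
with $E$ a vector bundle, which restricts to the natural map on $\OO_Y$.
\end{proposition}

\begin{proof}
Suppose $Q$ is given. Its fiber is $C=D_2Q=[L\to E^\dagger][1]$, with differential $\pm g^\dagger$. The homology sequence of $C\to Q\to\OO_X$ shows that $g^\dagger$ is injective, that $\coker g^\dagger\cong\ker g$, and that $\coker g=\OO_X$. This gives an exact sequence \eqref{resol} in which $f[1]$ is the composition
\[
E^\dagger[1]\to C\to Q\to E[1].
\]
The outer maps are dual to each other. So by (C), $\pm f$ is the adjoint of the restriction of $\kappa$ to $E^\dagger[1]$. By \eqref{dec} this restriction lies in $\Hom(\Lambda^2E^\dagger,L)$. Hence $f$ is alternating, and Lemma \ref{pf} applies.

Up to sign, the Yoneda class of the sequence is the composition of the boundary map $\OO_X\to C[1]=D_3Q$ with the projection $D_3Q\to D_3\OO_Y=L[3]$. As $Q$ is a Lagrangian, this composition is $\eta$. We correct the sign by replacing $f$ with $-f$ if necessary.

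Conversely, suppose \eqref{resol} is given, and let $C=[L\to E^\dagger][1]$. Since $f$ is alternating and $fg^\dagger=0$, formula \eqref{dec} shows that $f$ defines a form $\kappa$ of degree $2$ on $C$. Its adjoint $C\to D_2C=[E\to\OO_Y]$ induces $\pm f$ on $H_1$, so its cone is $\OO_X$. By (C), $[E\to\OO_Y]$ is a Lagrangian for some nondegenerate form on $\OO_X$. The previous paragraph shows that this form is $\pm\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If a Lagrangian as in Proposition \ref{shape} exists, then $w(X,\eta)=0$. Moreover $\OO_Y\to\OO_X$ factors through it and so is isotropic.

Conversely, suppose that both conditions hold. Surgery on $\OO_Y\to\OO_X$ yields
\[
P=\fib(\mathcal I_X[1]\to L[3])\ge1,
\]
of class $w(X,\eta)=0$. By Lemma \ref{short}(b), $P$ has a Lagrangian $E[1]$. By (B), $Q=\OO_Y^\perp\times_PE[1]$ is a Lagrangian of $\OO_X$. It lies in a triangle $\OO_Y\to Q\to E[1]$, and $\OO_Y\to Q\to\OO_X$ is the natural map. So Proposition \ref{shape} applies.
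\end{proof}

\section{The Rank of the Bundle}

In this section we prove Theorem \ref{main}(b). The method is hyperbolic reduction, as used for quadric bundles in \cite{K}, combined with Serre's general position argument.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take a resolution \eqref{resol} with $E$ of rank $r>\delta(X)$. We will lower $r$ by $2$. Since $\coker f=\mathcal I_X$, the map $f$ has rank $r-m$ on the locally closed set $Y_m$ where $\mu=m$. By hypothesis $\dim Y_m<r-m$. Choose a line bundle $A$ and a finite-dimensional space of sections generating $E^\dagger\otimes A$. At a point of $Y_m$, the vanishing of $fs$ imposes $r-m$ linear conditions on a section $s$. So for general $s$, the section $fs$ vanishes nowhere.

We obtain a line subbundle $N\subset E^\dagger$ such that $f(N)\subset E$ is also a line subbundle. Let $N^\perp\subset E^\dagger$ be the annihilator of $f(N)$, and $N^0\subset E$ the annihilator of $N$. As $f$ is alternating, $N^\perp$ contains $N$ and $g^\dagger(L)$. Moreover $f$ maps $N^\perp$ into $N^0$ and induces an isomorphism $E^\dagger/N^\perp\cong E/N^0$. So the subcomplex $L\to N^\perp\to N^0\to\OO_Y$ still resolves $\OO_X$. So does its quotient by the acyclic complex $N\to f(N)$, namely
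\[
0\to L\to N^\perp/N\to N^0/f(N)\to\OO_Y .
\]
Here $N^\perp/N=(N^0/f(N))^\dagger$, the outer maps are dual, and the middle map is alternating. The Yoneda class has not changed. By Lemma \ref{pf} this is a Pfaffian resolution of rank $r-2$.

Finally, $\mu=1$ off $X$. For a local complete intersection, $\mu=3$ on $X$ and $\dim X\le\dim Y-3$. So $\delta(X)=\dim Y+1$ in that case.
\end{proof}

\begin{example}\label{sharp}
Let $d\ge5$ be odd and let $\ell\equiv1\pmod d$ be prime. Let $a_1,\dots,a_d$ be positive integers representing the $d$-th roots of unity modulo $\ell$, with sum $s$. A general alternating matrix with entries of degrees $a_i+a_j$ defines $X\subset\PP^d_{\mathbb C}$, with $L=\OO(-2s)$ and $E(s)=\bigoplus\OO(a_i)$. The locus of corank $m$ has codimension $\binom m2$ or is empty, so $\delta(X)=d+1$.

Let $E'$ occur in any Pfaffian resolution of $X$. The bundle $L$ is determined by $\omega_X$, and
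\[
[\OO_X(s)]=[\OO(s)]-[\OO(-s)]-[E'(s)]+[E'(s)^\vee].
\]
Hence for odd $j\le d$, the $j$-th power sum of the Chern roots of $E'(s)$ is $p_j=\sum a_i^j$. Modulo $\ell$ we have $p_j\equiv0$ for odd $j<d$, and $p_d\equiv d$. Newton's formulas express $c_d$ over $\ZZ[1/d!]$ as $p_d/d$ plus monomials each containing some $p_j$ with $j<d$ odd. So $c_d(E'(s))\equiv1\pmod\ell$, and $E'$ has rank at least $d$.
\end{example}

\section{Regular Ambient Schemes}\label{sec:regular}

In this section $Y$ is regular of finite dimension, with function field $K$. We write $c(y)$ for the codimension of a point $y$, and $\RG_y$ for local cohomology at $y$.

A \emph{homotopy symmetric form} of degree $j$ on $P$ is a point of the homotopy fixed point spectrum $\RHom(P\otimes P,L[j])^{hC_2}$. Facts (A), (B) and (C) hold for these forms as well. We denote their Witt groups by $W^j_s(Y,L)$. They are easier to compute than $W^j(Y,L)$, and agree with them when $2$ is invertible. In general there is a fiber sequence
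\begin{equation}\label{tate}
\RHom(P,\mathcal N)\to\RHom(S_2P,L[3])\to\RHom(P\otimes P,L[3])^{hC_2},
\end{equation}
where $\mathcal N=(\tau_{<0}L^{tC_2})[2]$ is a shifted truncation of the Tate construction. This is the description of the genuine symmetric structure by its linear part (\cite[\S4.2]{C1}; see \cite{CHN} for schemes). The sheaves $H_i(\mathcal N)$ are quasi-coherent and vanish for $i>1$. For $i\le1$, the abelian sheaf $H_i(\mathcal N)$ is $L/2L$ if $i$ is even, and the $2$-torsion of $L$ if $i$ is odd.

If $\operatorname{char}K=2$, these sheaves have local cohomology at $y$ only in degree $c(y)$. Otherwise the odd ones vanish, and $L/2L$ has local cohomology only in degree $c(y)-1$. In both cases
\begin{equation}\label{depth}
H_i(\RG_y\mathcal N)=0\qquad\text{for }i>1-c(y).
\end{equation}

\begin{lemma}\label{vanish}
Let $A$ be perfect, and let $B$ have quasi-coherent homology vanishing in large degrees. Suppose that for each non-generic $y$ there is an integer $a$ with $A_y\ge a$ and $H_i(\RG_yB)=0$ for $i\ge a$. Then $\Hom(A[i],B)\to\Hom(A_K[i],B_K)$ is injective for $i\ge0$.
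\end{lemma}

\begin{proof}
Filter $\RG(Y,A^\vee\otimes B)$ by codimension of support. The fiber of the map to the generic stalk has a finite filtration whose quotients are direct sums of the complexes $\RHom(A_y,\RG_yB)$ with $y$ non-generic. These have no homology in degrees $\ge0$.
\end{proof}

\begin{proposition}\label{compare}
Let $(P,q)$ be nondegenerate of degree $3$, and suppose that the underlying homotopy symmetric form has a Lagrangian $Q$. If $\operatorname{char}K\ne2$ or $Q_K=0$, then $(P,q)$ has class zero in $W^3(Y,L)$. In particular, $W^3(Y,L)\to W^3_s(Y,L)$ is injective if $\operatorname{char}K\ne2$.
\end{proposition}

\begin{proof}
Let $C=\fib(Q\to P)$ and $\pi(y)=2-\lceil c(y)/2\rceil$. Both $-\pi$ and $c+\pi$ are non-decreasing under specialization. So $-\pi$ defines a perverse coherent $t$-structure \cite[Theorem 3.10]{AB}. Truncation gives a triangle of perfect complexes $T\to C\to R$ such that, for all $y$,
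\[
T_y\ge\pi(y),\qquad H_i(\RG_yR)=0\quad\text{for }i\ge\pi(y).
\]
By local duality, the second condition says that
\[
(D_2R)_y\ge3-c(y)-\pi(y)=1-\lfloor c(y)/2\rfloor .
\]

We have $(T\otimes T)_y\ge3-c(y)$, while $\RG_y(L[2])$ lies in degree $2-c(y)$. This also holds at the generic point. By Lemma \ref{vanish}, $\RHom(T\otimes T,L[2])$ has no homology in degrees $\ge0$, and the same follows for its homotopy fixed points. So $T\to C$ is isotropic. By (C) we obtain a homotopy symmetric Lagrangian $Q'=(D_2R)/T$ with
\[
Q'_y\ge1-\lfloor c(y)/2\rfloor .
\]
If $Q_K=0$, then $C$, $T$, $R$ and $Q'$ vanish generically as well.

By \eqref{tate}, the obstruction to lifting the nullhomotopy on $Q'$ to a nullhomotopy of $q|_{Q'}$ lies in $\Hom(Q',\mathcal N)$. For $c\ge1$ we have $1-c<1-\lfloor c/2\rfloor$. So by \eqref{depth} and Lemma \ref{vanish}, this group injects into $\Hom(Q'_K,\mathcal N_K)$. By hypothesis $\mathcal N_K=0$ or $Q'_K=0$. Hence $Q'$ is a Lagrangian for $q$.
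\end{proof}

\section{The Parity Conditions on Cellular Varieties}

In this section we prove Theorem \ref{cell}. Let $Y$ be as in that theorem, and let $k$ be the ground field.

On smooth varieties the groups $W_s^j$ have the following properties \cite{CHN,C3}. They have long exact localization sequences with supports, and are invariant under $V\times\mathbb A^1\to V$. For a smooth closed subvariety $Z\subset V$ of codimension $c$ with normal bundle $N$, direct image gives an isomorphism $W_s^{j-c}(Z,L\otimes\det N)\cong W^j_{s,Z}(V,L)$. (The statements of \cite{CHN} for Grothendieck--Witt spectra pass to Witt groups through the sequence $K_{hC_2}\to GW\to\mathrm L$.) The groups are $4$-periodic, and $2$-periodic in characteristic $2$. Finally, $W_s^j(k)$ is $\ZZ/2$, detected by the rank, if $j$ is a multiple of the period, and is zero otherwise.

For an abelian group $A$ with an involution $\dagger$, put
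\[
\hat H^j(A)=\{a\mid a^\dagger=(-1)^ja\}/\{b+(-1)^jb^\dagger\}.
\]
Taking the class of the underlying complex defines a map $W^j_s\to\hat H^j(K_0)$, also with supports. In characteristic other than $2$, the next lemma is due to Zibrowius \cite{Z}.

\begin{lemma}\label{zib}
The map $W^3_s(Y,L)\to\hat H^3(K_0(Y))$ is injective.
\end{lemma}

\begin{proof}
Put $\overline W^j=W^j_s$ in characteristic $2$, and $\overline W^j=W^j_s\oplus W_s^{j+2}$ otherwise. Let $\emptyset=Z_0\subset\dots\subset Z_m=Y$ be the cellular filtration. We show by induction that $\overline W^j_{Z_i}(Y,L)\to\hat H^j(K_0^{Z_i}(Y))$ is bijective for all $j$.

Let $V=Y-Z_{i-1}$, and let $c$ be the codimension of the cell $Z=Z_i\cap V$. The groups $K_0$ with supports are free on the cells, so we have an exact sequence
\[
0\to K_0^{Z_{i-1}}(Y)\to K_0^{Z_i}(Y)\to K_0^Z(V)\to0 .
\]
The localization sequence for $\overline W$ maps to the resulting long exact sequence for $\hat H$. Indeed, the Witt boundary of $P$ is the cone of a map $\tilde P\to D_j\tilde P$ for an extension $\tilde P$ of $P$, and the class of this cone represents the boundary of $[P]$ in $\hat H$.

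Now $K_0^Z(V)=\ZZ[\OO_Z]$, with $\dagger$ acting by $(-1)^c$. By the properties above, $\overline W^j_Z(V,L)$ and $\hat H^j(K_0^Z(V))$ are both zero if $j-c$ is odd. If $j-c$ is even, both are $\ZZ/2$, generated by a shift of $\OO_Z$. The five lemma completes the induction.
\end{proof}

\begin{lemma}\label{generic}
Suppose $\operatorname{char}k=2$, and let $X\subset Y$ be closed of codimension at least $2$. Every $b\in W^2_s(Y-X,L)$ agrees on a dense open set with a class from $W^2_s(Y,L)$.
\end{lemma}

\begin{proof}
We claim that a class on $\mathbb A^d-X'$, with $X'$ closed of codimension at least $2$, agrees on a dense open set with a class from $W^2_s(k)$. This is clear for $d=0$. For $d>0$, there is a dense open $B\subset\mathbb A^{d-1}$ such that $B\times\mathbb A^1$ misses $X'$. On this set the class is the pullback of its restriction to $B\times\{t\}$, for any $t\in k$. For general $t$, the set $X'$ meets $\mathbb A^{d-1}\times\{t\}$ in codimension at least $2$. The claim follows by induction.

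Apply the claim to the open cell of $Y$. It shows that a class $b$ of even rank vanishes on a dense open set. If $b$ is represented by $P\cong P^\dagger[2]$ of odd rank, then taking determinants shows that $L$ is a square on $Y-X$, and hence on $Y$. A square root of $L$, placed in degree $1$, gives a class of odd rank in $W^2_s(Y,L)$. Subtracting it reduces us to the even case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
A resolution \eqref{resol} gives (ii) with $a=[\OO_Y]-[E]$.

Assume (ii). By Lemma \ref{zib}, $\OO_X$ has a homotopy symmetric Lagrangian. In characteristic $2$ we choose it more carefully. The class of $\OO_X$ in $W^3_{s,X}(Y,L)$ is the boundary of some $b\in W^2_s(Y-X,L)$. By Lemma \ref{generic} we may assume that $b$ vanishes on a dense open set $U\subset Y-X$. Then $\OO_X$ has class zero in $W^3_{s,Y-U}(Y,L)$, so it has a Lagrangian supported on $Y-U$. In every characteristic, Proposition \ref{compare} now gives $w(X,\eta)=0$. Theorem \ref{main}(a) gives (i).

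It remains to compare (ii) and (iii). The class $x=[\OO_X]$ satisfies $x^\dagger=-x$. A lattice with an involution is a direct sum of trivial, sign and regular representations. Checking on each summand, we see that (ii) holds if and only if $\phi(x)$ is even for every $\phi:K_0(Y)\to\ZZ$ with $\phi(a^\dagger)=-\phi(a)$.

The pairing $\chi(G\cdot a)$ on $K_0(Y)$ is perfect, because the class of the diagonal lies in $K_0(Y)\otimes K_0(Y)$. So each $\phi$ is $\chi(G\cdot{-})$ for a unique $G$. Serre duality gives
\[
\chi(G\cdot a^\dagger)=-(-1)^n\chi\bigl((G^\vee\otimes M)\cdot a\bigr).
\]
Thus the condition on $\phi$ is that $G^\vee\otimes M=(-1)^nG$.
\end{proof}

\section{The Realization of Obstructions}

In this section we prove Theorem \ref{real}. We represent a Witt class by a pair of Lagrangian subbundles, and then move one of them into general position.

We use \cite[Theorem 3.1]{EPW1} in the following form. Let $H$ and $G$ be Lagrangian subbundles of a bundle with a nonsingular $L$-valued quadratic form, whose fibers meet in odd dimension. Suppose that the degeneracy scheme $X$, where they meet in dimension at least $3$, has grade $3$. Then the natural map $H\to G^\dagger$ has invertible kernel, and its cokernel is $\mathcal I_X\otimes M$ for a line bundle $M$.

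\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{short}(a) and self-duality, $w$ is represented by a form $q$ on $P=[H\xrightarrow{\partial}G][1]$, where $H$ and $G$ have equal rank. Let $A$ be ample. Replace $G$ by the bundle $\bigoplus G\otimes A^{-m}$ of Lemma \ref{efface}, and $H$ by its pullback. This does not change $P$, and it makes $T=G[1]\to P$ isotropic.

By \eqref{dec}, a nullhomotopy of $q|_T$ is a factorization of $q$ through $[\Gamma^2H\to H\otimes G][3]$. It is thus given by a map $\varphi:H\to G^\dagger$ with $\langle\varphi h,\partial h\rangle=0$. The induced map $P/T\to D_3T$ is $\pm\varphi[2]$. Nondegeneracy of $q$ implies that $\varphi(y)$ is injective on $\ker\partial(y)$ at every point $y$. So $(\partial,\varphi)$ embeds $H$ as a Lagrangian subbundle of the hyperbolic bundle $G\oplus G^\dagger$.

In particular $\dim\ker\varphi(y)$ is constant modulo $2$. If it is even, we add the acyclic complex $A^{-m}\to A^{-m}$ to $[H\to G]$ and extend $\varphi$ by zero. So we may assume that it is odd. Taking $m$ large, we may also assume that a finite-dimensional space of sections generates the $1$-jets of $\mathcal V=\mathcal Hom(\Lambda^2G,L)$.

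Any section $\theta$ of $\mathcal V$ gives another nullhomotopy, with $\varphi$ replaced by $\varphi+\theta\partial$. By (B), the class $w$ is represented on
\[
P_\theta=[H\xrightarrow{\varphi+\theta\partial}G^\dagger][1].
\]
The differential is the natural map attached to two Lagrangian subbundles, $H$ and the graph of $-\theta$. As $\theta(y)$ varies, this graph sweeps out an open cell of an orthogonal Grassmannian. There the Schubert variety of subspaces meeting $H(y)$ in dimension at least $3$ has codimension $3$. It is smooth away from the subspaces meeting $H(y)$ in dimension at least $5$, which have codimension $10$ \cite[\S1]{EPW2}. The corresponding loci in the total space of $\mathcal V$ have the same properties. Since $1$-jets are generated, a dimension count applies in any characteristic. It shows that for general $\theta$, the degeneracy scheme $X$ is empty or of codimension $3$, and is smooth outside codimension $10$ in $Y$.

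Now $H_2(P_\theta)$ is a line bundle and $H_1(P_\theta)=\mathcal I_X\otimes M$. The resulting map $P_\theta\to M[1]$ has a dual $T'=M^\dagger[2]\to P_\theta$. The induced map of line bundles $M^\dagger\to H_2(P_\theta)$ is an isomorphism off $X$, hence everywhere. The complex $S_2T'$ lies in degree $4$, so $T'$ is isotropic. Surgery on $T'$ gives a nondegenerate form of class $w$ on
\[
\fib(\mathcal I_X\otimes M[1]\to M[1])=M\otimes\OO_X .
\]
This is an $L\otimes M^{-2}$-orientation of $X$. The natural map $M\to M\otimes\OO_X$ factors through $T'^\perp$, and $M\to T'^\perp\to P_\theta$ is zero. By (B) the form vanishes on $M$, so $X$ is strongly subcanonical.
\end{proof}

\begin{example}
Let $Y=\PP^9$ over an algebraically closed field of characteristic $2$, let $L=\omega_Y$, and let $y$ be a closed point. The complex $\OO_y[-3]$, where $\OO_y$ is the skyscraper sheaf, has a nondegenerate homotopy symmetric form of degree $3$. It lifts to a form by \eqref{tate}, since $\Hom(\OO_y[-3],\mathcal N[1])=0$ by \eqref{depth}. As $\chi(a-a^\dagger)=2\chi(a)$, the parity of $\chi$ depends only on the Witt class. Theorem \ref{real} gives a smooth sixfold $X$ with $\omega_X\cong M^2|_X$ and $\chi(M|_X)$ odd. So in characteristic $2$ there are smooth non-Pfaffian subvarieties of codimension $3$ in $\PP^9$.
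\end{example}

\section{Smooth Subvarieties of Projective Space}

In this section we prove Theorem \ref{smooth}. We show that the Chern roots of the normal bundle lie very close to $2$-adic integers, and that this forces the parity condition.

Let $X\subset\PP^N_{\mathbb C}$ be as in the theorem, so that $N\ge62$. By Larsen's theorem \cite{L}, the pair $(\PP^N,X)$ is $(N-5)$-connected. Hence the normal bundle has Chern classes $c_ih^i$, where $h$ is the hyperplane class and $c_i\in\ZZ$. We have $c_3=\deg X$ and $\omega_X\cong\OO_X(l)$ with $l=c_1-N-1$. By Walter's theorem we may assume that $N$ is odd and $l$ is even, and we must show that $\chi(\OO_X(l/2))$ is even.

Let $a_1,a_2,a_3\in\overline{\mathbb Q}_2$ be the roots of $t^3-c_1t^2+c_2t-c_3$, and let $v$ be the valuation with $v(2)=1$. Call $F\in\mathbb Q_2[t]$ \emph{numerical} if $F(\ZZ_2)\subset\ZZ_2$. The $\binom tj$ form a $\ZZ_2$-basis of the numerical polynomials. Put
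\[
\lambda(F)=F(0)-\sum_iF(a_i)+\sum_iF(c_1-a_i)-F(c_1).
\]

\begin{lemma}\label{RR}
Let $F$ be numerical.

\textup{(a)} If $\deg F\le(N-5)/2$, then $\sum_iF(a_i)\in\ZZ_2$.

\textup{(b)} Suppose that $F$ has degree $N+1$, that its leading coefficient is a unit times $1/(N+1)!$, and that $\lambda(F)\in\ZZ_2$. Then $\chi(\OO_X(l/2))$ is even.
\end{lemma}

\begin{proof}
(a) These are Schwarzenberger's conditions. For $m=(N-5)/2$, the inclusion $\PP^m\subset\PP^N$ is homotopic to a map into $X$. Pulling back the normal bundle gives a topological bundle on $\PP^m$ with Chern character $\sum(1+x)^{a_i}$, where $x=e^h-1$. This must lie in $\ZZ[x]/(x^{m+1})$. So $\sum_i\binom{a_i}j\in\ZZ$ for $j\le m$.

(b) By Grothendieck--Riemann--Roch, $\operatorname{ch}\OO_X=\prod(1-e^{-a_ih})$. Therefore
\[
\chi(\OO_X(m))=\lambda\left(\binom{N+m-t}{N}\right)\qquad\text{for all }m\in\ZZ .
\]
These polynomials span the numerical polynomials of degree $\le N$. By the hypothesis on $F$, it follows that $\lambda$ is integral on all numerical polynomials of degree $\le N+1$.

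Let $G(t)=\binom{N+1+l/2-t}{N+1}$. Since $N$ is odd, $G(c_1-t)=\binom{N+l/2-t}{N+1}$. So $G(t)-G(c_1-t)=\binom{N+l/2-t}N$. The substitution $t\mapsto c_1-t$ changes the sign of $\lambda$. Hence $\chi(\OO_X(l/2))=2\lambda(G)$ is even.
\end{proof}

If all the $a_i$ lie in $\ZZ_2$, we conclude by taking $F=\binom t{N+1}$. So suppose that a root $a$ generates an extension $K/\mathbb Q_2$ of degree $2$ or $3$. In the cubic case put $a'=c_1-a$. In the quadratic case put $a'=a+a_3$, where $a_3$ is the root lying in $\ZZ_2$. For numerical $F$ we then have
\begin{equation}\label{trace}
\lambda(F)\equiv\Tr F(a')-\Tr F(a)\pmod{\ZZ_2}.
\end{equation}

Choose $t_0\in\ZZ_2$ with $\rho=v(a-t_0)$ maximal. Then
\begin{equation}\label{dist}
v(a-t)=\min(\rho,v(t_0-t))\qquad\text{for }t\in\ZZ_2 .
\end{equation}
The same holds for $a'$, with the same $\rho$ and some $t_0'\in\ZZ_2$. Put $r=\lfloor\rho\rfloor$ and $\epsilon=r+1-\rho$. If $K$ is unramified, then $\epsilon=1$, and by maximality the residue of $(a-t_0)/2^r$ is not in $\mathbb F_2$. If $K$ is ramified, its residue field is $\mathbb F_2$. Maximality then gives $\rho\notin\ZZ$, so $\epsilon\le2/3$.

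\begin{lemma}\label{close}
We have $N+1<6\cdot2^r$ if $K$ is unramified, and $N+1<10\cdot2^r$ if $K$ is ramified.
\end{lemma}

\begin{proof}
Put
\[
z=\binom{a-t_0}{2^r}=\frac{a-t_0}{2^r}\prod_{0<i<2^r}\Bigl(\frac{a-t_0}i-1\Bigr).
\]
Each factor of the product is a unit with residue $1$. We find $j$ with $\Tr\binom zj\notin\ZZ_2$.

If $K$ is unramified, the residue $\bar z$ has minimal polynomial $t^2+t+1$, $t^3+t+1$ or $t^3+t^2+1$. In each case $\bar z^3+\bar z^2$ has trace $1$. So $6\binom z3=z^3-3z^2+2z$ has odd trace, and we take $j=3$.

If $K$ is ramified and quadratic, $z$ is a uniformizer. Its trace $\sigma$ is even and its norm $\nu$ has valuation $1$. Since
\[
\Tr\binom z4=\binom\sigma4+\frac{\nu(\nu-2\sigma^2+9\sigma-11)}{12},
\]
we take $j=4$.

If $K$ is ramified and cubic, then $v(z)$ is $1/3$ or $2/3$. So $\binom z5$ has valuation $3v(z)-3\in\{-2,-1\}$. Units of $K$ have odd trace, so we take $j=5$.

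Now $\binom zj$ is the value at $a$ of a numerical polynomial of degree $j2^r$. By Lemma \ref{RR}(a), $j2^r\ge(N-3)/2$, that is, $N+1\le j2^{r+1}+4$. The numbers $j2^{r+1}$, $j2^{r+1}+2$ and $j2^{r+1}+4$ have at most three ones in binary. Hence $N+1<j2^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Write $N+1=\sum_{i\in I}2^i$, so that $|I|\ge6$. For each $i\in I$ we will choose a complete set $\Sigma_i\subset\ZZ_2$ of residues modulo $2^i$. We then put
\[
F_i(t)=\frac1{(2^i)!}\prod_{s\in\Sigma_i}(t-s),\qquad F=\prod_{i\in I}F_i .
\]
Each $F_i$ is numerical. Since $\sum_{i\in I}v((2^i)!)=v((N+1)!)$, the polynomial $F$ has the degree and leading coefficient required in Lemma \ref{RR}(b). By \eqref{trace}, it suffices to arrange that $v(F(a))\ge0$ and $v(F(a'))\ge0$.

Formula \eqref{dist} gives the valuation of each factor. If $i\le r$, then $v(F_i(a))\ge0$, and $v(F_i(a))=\rho-i$ when $t_0\in\Sigma_i$. If $i>r$, then for any $\Sigma_i$
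\[
v(F_i(a))=-\sum_{j=1}^{2^i}\max(0,v(j)-\rho).
\]
For $i=r+1$, $r+2$, $r+3$ this is $-\epsilon$, $-1-2\epsilon$, $-3-4\epsilon$ respectively. The same holds for $a'$ and $t'_0$.

Let $i_1>i_2>\cdots$ be the elements of $I$ which are at most $r$, so that $\rho-i_m\ge m-\epsilon$. Let $J$ consist of the remaining elements of $I$. By Lemma \ref{close} there are two cases.

Suppose first that $J\subset\{r+1,r+2\}$. If $K$ is unramified, then $J$ has at most one element. If $K$ is ramified, then $1+3\epsilon\le3$. Either way, the factors indexed by $J$ contribute at least $-3$ to each valuation. At least four indices $i_m$ are available. Put $t_0$ into $\Sigma_{i_1}$ and $\Sigma_{i_4}$, and put $t'_0$ into $\Sigma_{i_2}$ and $\Sigma_{i_3}$. This contributes at least $5-2\epsilon\ge3$ to each valuation.

Otherwise $K$ is ramified and $J=\{r+3\}$, so at least five indices $i_m$ are available. Put $t_0$ into $\Sigma_{i_2}$ and $\Sigma_{i_5}$, and put $t'_0$ into $\Sigma_{i_3}$ and $\Sigma_{i_4}$. Each valuation is then at least
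\[
(7-2\epsilon)-(3+4\epsilon)=4-6\epsilon\ge0 .
\]

In both cases $\chi(\OO_X(l/2))$ is even, and $X$ is Pfaffian.
\end{proof}

\end{document}
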